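# The Leibniz rule for the Dirichlet Laplacian on an arbitrary open set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwabuchi proved that the fractional Leibniz rule for the Dirichlet Laplacian on a half space holds exactly for $0<s<2+1/p$. He conjectured that $2+1/p$ is an upper bound in every domain. We prove this conjecture, including failure at the endpoint, for every open set whose complement has positive capacity. We also determine the critical exponent of each such set in terms of a linear estimate for the heat semigroup. In particular, the half-space range is the exact range on every convex domain and every bounded $C^1$ domain. On every open set the rule holds for $0<s<2/p$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be nonempty and open, let $A$ be its Dirichlet Laplacian, and put $P_t=e^{-tA}$. Functions on $\Omega$ are extended by zero. **Throughout we assume $H^1_0(\Omega)\ne H^1(\mathbb R^n)$**, that is, $\mathbb R^n\setminus\Omega$ has positive capacity. Otherwise $A$ is just the Laplacian of $\mathbb R^n$.

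We study the estimate
$$
\|fg\|_{X^s_p}\le C\big(\|f\|_{X^s_{p_1}}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{X^s_{p_4}}\big),\qquad \frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4},\tag{1}
$$
for $s>0$ and $f,g\in L^1\cap L^\infty(\Omega)$. Larger classes of functions are discussed at the end of §7. There are two cases.

* **Sobolev case.** The norm is $\|A^{s/2}f\|_p$ (homogeneous) or $\|(1+A)^{s/2}f\|_p$ (inhomogeneous), with $1<p,p_1,p_4<\infty$ and $1<p_2,p_3\le\infty$.
* **Besov case.** The space is $\dot B^s_{p,r}(A)$ or $B^s_{p,r}(A)$, with $1\le p<\infty$ and $1\le p_i,r\le\infty$.

Call a time $t$ *admissible* if $t>0$ in the homogeneous setting, and if $0<t\le1$ in the inhomogeneous setting. We write $(G_q)$ for the bound $\|\nabla P_t\|_{q\to q}\le Ct^{-1/2}$ at all admissible times.

### Known results

* Iwabuchi [I] proved that on a half space the Sobolev rule holds if and only if $s<2+1/p$, together with a Besov analogue. He conjectured that "$s=2+1/p$ is the universal upper bound" in any domain. For smooth bounded domains the same range can be deduced from the classical description of the spaces by boundary conditions [S].
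* Iwabuchi, Matsuyama and Taniguchi [IMT] proved the Besov rule for $s<2$ under $(G_\infty)$, or under $(G_{q_0})$ when all $p_i\le q_0$. They left the sharpness of this range open.
* Bernicot and Frey [BF], improving [BCF], treated $p_2=p_3=\infty$ in an abstract doubling setting. Under $(G_{q_0})$ they obtained $s<\min(1,q_0/p)$. See [Bu] for a more recent abstract framework.
* Outside a convex obstacle, Killip, Visan and Zhang [KVZ] obtained the rule from an equivalence with Euclidean norms, valid for $s<\min(1+1/p,n/p)$. Georgiev and Taniguchi [GT] treated more general exterior domains by gradient estimates.

To my knowledge, the conjecture has remained open, and no formula for the critical exponent of a general open set was known.

### New results

Let $\mathcal X=\{u: A^ku\in L^1\cap L^\infty\text{ for all }k\ge0\}$. This is the test space of [I], and the right side of (1) is finite on it. Let $\Delta_k$ be the Littlewood–Paley projections of $A$, defined in §2.

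**Theorem 1 (Iwabuchi's conjecture).** *There is $0\le u\in\mathcal X$ such that, for every $1\le p<\infty$,*
$$\limsup_{k\to\infty}\,2^{k(2+1/p)}\|\Delta_k(u^2)\|_p>0 .$$
*Hence the Sobolev rule fails for all $s\ge2+1/p$. The Besov rule fails for $s>2+1/p$, and for $s=2+1/p$ if $r<\infty$.*

Put $h_\tau=1-P_\tau1$. This is the probability that Brownian motion has left $\Omega$ by time $\tau$. For $1\le q<\infty$ set
$$\|f\|_{q,\tau}=\Big(\int_{\mathbb R^n}|f|^qh_\tau\,dx\Big)^{1/q}.$$
Let $\alpha_\Omega(q)$ be the supremum of those $\alpha\ge0$ for which
$$\|P_tf\|_{q,\tau}\le C(\tau/t)^{\alpha/2}\|f\|_q\qquad(t\text{ admissible},\ \tau>0).\tag{$H_{q,\alpha}$}$$
This condition is automatic for $\tau\geq t$. Define
$$s_\Omega(p)=2\,\alpha_\Omega(2p).$$

**Theorem 2 (the critical exponent).** *In every case listed above, (1) holds for $0<s<s_\Omega(p)$ and fails for $s>s_\Omega(p)$. Moreover,*
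$$2/p\le s_\Omega(p)\le 2+1/p .$$

In particular, the threshold does not depend on $p_1,\dots,p_4$, and it is the same for Sobolev and Besov spaces.

**Corollary 3.**

(a) *On every open set, (1) holds for $0<s<2/p$. For each $n\ge2$ there is a smooth domain whose homogeneous threshold equals $2/p$ for all $p$.*

(b) *If $(G_{q_0})$ holds, where $2\le q_0<\infty$, then*
$$s_\Omega(p)\ge\min\Big\{\frac{q_0}p,\ 2+\frac{q_0-2p}{p(q_0-1)}\Big\}.$$

(c) *The Sobolev rule holds for all $p$ and all $0<s<2+1/p$ if and only if $(G_q)$ holds for all $2\le q<\infty$. This is then its exact range, and the Besov rule holds in this range too. Examples are all convex domains and all bounded $C^1$ domains. In the inhomogeneous setting, every open set with a uniform exterior ball condition is also an example.*

(d) *If $n\ge2$ and $\Omega$ is the exterior of a bounded $C^{1,1}$ domain, the homogeneous threshold is $\min(2+1/p,\ n/p)$.*

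We do not decide the borderline $s=s_\Omega(p)$ beyond what Theorem 1 gives, and we do not treat the Neumann Laplacian.

The proofs use Bony's paraproduct [Bo] and the carré du champ identity, as do [BF, IMT]. Two further ingredients replace boundary regularity: a form of Rellich's identity that needs no boundary integral (Lemma 5), and a Carleson packing estimate valid on all open sets (Lemma 7).

## 2. Preliminaries

Let $E_t=e^{t\Delta}$ on $\mathbb R^n$, with Gaussian kernel $\Gamma_t$. The kernel of $P_t$ satisfies $0\le p_t(x,y)\le\Gamma_t(x-y)$. Put
$$v_t=P_t1,\qquad D_t=E_t-P_t,\qquad \delta(x)=\operatorname{dist}(x,\Omega^c).$$
The kernel of $D_t$ is nonnegative and symmetric, and $D_t1=h_t$. The function $h_t$ is nondecreasing in $t$, and $h_t\le Ce^{-c\delta^2/t}$. The semigroup law and Jensen's inequality give
$$h_{t+\tau}=h_t+P_th_\tau,\qquad E_th_\tau\le h_{t+\tau},\qquad \|D_\tau f\|_q\le\|f\|_{q,\tau}.\tag{2}$$
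For real $u$, expanding the square gives
$$(1-P_\tau)(u^2)=2u(1-P_\tau)u-h_\tau u^2-\int p_\tau(\cdot,y)\,(u-u(y))^2\,dy.\tag{3}$$
The same identity holds for $E_\tau$, without the term containing $h_\tau$.

Fix $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Put $S_j=\varphi(4^{-j}A)$ and $\Delta_j=S_j-S_{j-1}$. In the homogeneous setting $j\in\mathbb Z$. In the inhomogeneous setting $j\ge0$, and we set $S_{-1}=0$. The Besov norm is the $\ell^r$ norm of $2^{js}\|\Delta_jf\|_p$.

We use the following standard facts. The first three follow from the Gaussian bound, with constants independent of $\Omega$; see [DOS], [O, Chapters 6–7] and [KVZ]. For the fourth, see [T].

**(F1)** $\|(tA)^kP_t\|_{q\to q}\le C_k$ for $k\in\mathbb N$ and $1\le q\le\infty$.

**(F2)** For $\psi\in C_c^\infty(\mathbb R)$, the kernel of $\psi(tA)$ is bounded by $C_Nt^{-n/2}(1+|x-y|/\sqrt t)^{-N}$ for every $N$.

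**(F3)** For $1<p<\infty$, the Sobolev norm is equivalent to $\|(\sum_j|2^{js}\Delta_jf|^2)^{1/2}\|_p$.

**(F4)** Suppose $\|u\|_q\lesssim1$ and $\|E_\theta(1-E_\theta)u\|_q\lesssim\theta^{\alpha/2}$ for $0<\theta\le1$. Then $u$ is bounded in $B^\alpha_{q,\infty}(\mathbb R^n)$. Writing $u_z=u(\cdot+z)$, this gives:

* if $0<\alpha<1$, then $\|u_z-u\|_q\lesssim|z|^\alpha$;
* if $1<\alpha<2$, then $\|\nabla u\|_q\lesssim1$ and $\|\nabla u_z-\nabla u\|_q\lesssim|z|^{\alpha-1}$.

Since the constants do not depend on $\Omega$, we may normalize a time scale by dilating $\Omega$.

By Jensen's inequality, symmetry and (F1),
$$\|P_tf\|_{q,\tau}^q\le\int h_\tau P_t|f|^q=\int(1-P_\tau)P_t|f|^q\lesssim\frac\tau t\,\|f\|_q^q.\tag{4}$$
Thus $\alpha_\Omega(q)\ge2/q$. Applying the Riesz–Thorin theorem to $P_t:L^q(dx)\to L^q(h_\tau dx)$, which is a contraction for $q=\infty$, we see that
$$\alpha_\Omega(q)\text{ is concave in }1/q,\qquad \alpha_\Omega(\tilde q)\ge\frac q{\tilde q}\,\alpha_\Omega(q)\quad(\tilde q\ge q).\tag{5}$$

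## 3. A Hardy inequality for squares

Let $u\in\mathcal X$ be real. Assume either $q=2$, or $u\ge0$ and $q>2$. Put
$$g_q=qu^{q-1}Au-q(q-1)u^{q-2}|\nabla u|^2\in L^1 .$$
If $\psi\in H^1_0\cap L^\infty$ or $\psi=1$, then $qu^{q-1}\psi\in H_0^1$. Pairing this function with $Au$ gives $\int\nabla(u^q)\cdot\nabla\psi=\int g_q\psi$. Take first $\psi=1$, and then $\psi=P_\theta\chi$ with $\chi\in C_c^\infty(\Omega)$. We obtain
$$\int g_q=0,\qquad (1-P_\tau)(u^q)=\int_0^\tau P_\theta g_q\,d\theta.\tag{6}$$

**Lemma 4.** *Let $1\le p<\infty$, $q=2p$ and $0\le u\in\mathcal X$. Then $\|u\|_{q,\tau}^q=o(\tau)$ as $\tau\to0$, and*
$$\|u\|_{q,\tau}^2\lesssim\tau\|g_2\|_{p,\tau}+\tau^2\|Au\|_q^2,\tag{7}$$
$$\|g_2\|_{p,\tau}\lesssim\tau^{1/p}\|u\|_q^2+\sum_{k\ge1}4^k\min(1,4^k\tau)^{1/p}\,\|\Delta_k(u^2)\|_p.\tag{8}$$

*Proof.* Let $J=\|u\|_{q,\tau}$. By (6),
$$J^q=\int(1-P_\tau)(u^q)=-\int_0^\tau\!\!\int g_qh_\theta\,dx\,d\theta\le\tau\int|g_q|h_\tau .$$
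This is $o(\tau)$ by dominated convergence.

Since $|\nabla u|^2=uAu-g_2/2$, we have $|g_q|\lesssim u^{q-2}|g_2|+u^{q-1}|Au|$. Hölder's inequality gives
$$J^q\lesssim\tau J^{q-2}\|g_2\|_{p,\tau}+\tau J^{q-1}\|Au\|_q,$$
and (7) follows.

For (8), expand $g_2=S_0g_2+\sum_{k\ge1}\Delta_kg_2$ in $L^1$. By (6),
$$\Delta_kg_2=A\Delta_k(u^2)=4^kP_{4^{-k}}\,\psi(4^{-k}A)\,\Delta_k(u^2),\qquad\psi(\xi)=\xi e^\xi\varphi(\xi/4).$$
The same formula with $k=0$ holds for $S_0$. Apply (4) and (F2) to each term, and use Fatou's lemma. ∎

## 4. Proof of Theorem 1

For $0\le u\in\mathcal X$ define
$$a(u)=\int (Au)\,\nabla u\,dx\in\mathbb R^n .$$
On a smooth bounded domain, Rellich's identity says that $a(u)=-\frac12\int_{\partial\Omega}|\partial_\nu u|^2\nu$. The next lemma shows that $a(u)$ detects the boundary of any open set.

**Lemma 5.** *There is $0\le u\in\mathcal X$ with $a(u)\ne0$. Moreover, every $0\le u\in\mathcal X$ satisfies*
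$$\liminf_{\tau\to0}\ \tau^{-3/2}\int u^2h_\tau\ \ge\ \frac4{3\sqrt\pi}\,|a(u)|.\tag{9}$$

*Proof. Existence.* Suppose that $a$ vanishes on all nonnegative elements of $\mathcal X$. Polarizing, we get $\int(Au\,\nabla w+Aw\,\nabla u)=0$ for all nonnegative $u,w\in\mathcal X$.

Take $u=P_\theta f$ and $w=P_{t-\theta}g$, where $0\le f,g\in C_c^\infty(\Omega)$. Since $Au,w\in H^1_0$,
$$\frac d{d\theta}\int w\nabla u=\int(Aw\,\nabla u-w\,\nabla Au)=\int(Aw\,\nabla u+Au\,\nabla w)=0 .$$
Comparing $\theta=0$ and $\theta=t$ gives $\nabla P_tf=P_t\nabla f$ in $\Omega$. Both sides vanish a.e. outside $\Omega$, so the identity holds on $\mathbb R^n$. By linearity it holds for all $f\in C_c^\infty(\Omega)$.

Applying it twice gives $\Delta P_tf=P_t\Delta f=\partial_tP_tf$ in $L^2(\mathbb R^n)$. Hence $P_tf=E_tf$. Strict positivity of $\Gamma_t$ forces $|\Omega^c|=0$, and then $P_t=E_t$ on $L^2(\mathbb R^n)$. The form domains $H^1_0(\Omega)$ and $H^1(\mathbb R^n)$ therefore coincide, contrary to our assumption.

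*The lower bound.* Let $0\le u\in\mathcal X$ and $a=a(u)$. For $y\in\mathbb R^n$ put
$$e(y)=\langle Au,u_y\rangle-\langle\nabla u,\nabla u_y\rangle=\lim_{\tau\to0}\tau^{-1}\langle D_\tau u,u_y\rangle\ge0 .$$
The term $\langle\nabla u,\nabla u_y\rangle$ is even in $y$. Since $u,Au\in H^1(\mathbb R^n)$, the other term has bounded second derivatives, so
$$\langle Au,u_y\rangle=\langle Au,u\rangle+a\cdot y+O(|y|^2).$$
Positivity of $e$ now yields
$$e(y)+e(-y)\ge|e(y)-e(-y)|\ge2|a\cdot y|-C|y|^2 .$$
Both $\langle AP_\theta u,u\rangle$ and $\langle Au,E_\theta u\rangle$ equal $\langle Au,u\rangle+O(\theta)$. Therefore
$$\begin{aligned}\frac d{d\theta}\langle D_\theta u,u\rangle&=\langle AP_\theta u,u\rangle-\langle\nabla u,\nabla E_\theta u\rangle\\&=\int\Gamma_\theta(y)e(y)\,dy+O(\theta)\ \ge\ 2|a|\sqrt{\theta/\pi}-C\theta .\end{aligned}$$
Integrate over $0<\theta<\tau$. Since $2u(x)u(y)\le u(x)^2+u(y)^2$, we have $\langle D_\tau u,u\rangle\le\int u^2h_\tau$. This proves (9). ∎

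*Proof of Theorem 1.* Choose $u$ with $a(u)\neq0$, and let $I_q=\int u^qh_\tau$. For small $\tau$ we have $I_2\gtrsim\tau^{3/2}$, while
$$I_1=\int(1-P_\tau)u\le\tau\|Au\|_1.$$
For $q=2p$, Hölder's inequality gives $I_2^{q-1}\le I_1^{q-2}I_q$. Thus $I_q\gtrsim\tau^{(q+1)/2}$, that is,
$$\|u\|_{q,\tau}^2\gtrsim\tau^{1+1/(2p)}.\tag{10}$$

Put $b_k=2^{k(2+1/p)}\|\Delta_k(u^2)\|_p$. For $\tau\le1$, Lemma 4 gives
$$\tau^{-1-1/(2p)}\|u\|_{q,\tau}^2\lesssim\tau^{1/(2p)}+\sum_{k\ge1}b_k\min\big(4^k\tau,(4^k\tau)^{-1}\big)^{1/(2p)} .$$
If $b_k\to0$, the right side tends to $0$ with $\tau$, contradicting (10). So $\limsup b_k>0$.

In each case listed in the theorem, $u^2\in X^s_p$ would imply $b_k\to0$. In the Sobolev case this follows from (F3) and dominated convergence. Hence (1) fails for $f=g=u$. ∎

## 5. Products at a single scale

**Proposition 6.** *Let $1\le p<\infty$, $q=2p$, and $\alpha\in(0,1)\cup(1,2)$. Assume $(H_{q,\alpha})$. Then for admissible $t$ and $0<\tau\le t$,*
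$$\|(1-P_\tau)^2(P_tf\cdot P_tg)\|_p\lesssim(\tau/t)^\alpha\|f\|_q\|g\|_q.\tag{11}$$
*If $\alpha<1$, one factor $1-P_\tau$ suffices. If $\alpha>1$, then $(G_q)$ holds.*

*Proof.* By dilation, density and polarization, we may assume that $t=1$, that $f=g\in L^1\cap L^\infty$ is real, and that $\|f\|_q\le1$. Put $u=P_1f\in\mathcal X$. For $\theta\le1$, (F1) and (2) give
$$\|(1-E_\theta)u\|_q\le\|(1-P_\theta)u\|_q+\|D_\theta u\|_q\lesssim\theta+\theta^{\alpha/2}.$$
So (F4) applies. If $\alpha>1$, this proves $(G_q)$.

*Case $\alpha<1$.* The $L^p$ norms of the three terms on the right of (3) are bounded respectively by
$$C\tau,\qquad\|u\|_{q,\tau}^2,\qquad\int\Gamma_\tau(z)\|u_z-u\|_q^2\,dz.$$
Each is $O(\tau^\alpha)$.

*Case $\alpha>1$.* By (6), it suffices to prove $\|(1-P_\tau)g_2\|_p\lesssim\tau^{\alpha-1}$, where $g_2=2uAu-2|\nabla u|^2$. Both $u$ and $Au$ are images under $P_{1/2}$ of functions bounded in $L^q$. The first case, with exponent $\alpha-1$, therefore handles $uAu$.

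It remains to treat $|\nabla u|^2$. We use the pointwise bound $|\nabla E_\theta w|\lesssim\theta^{-1/2}E_{2\theta}|w|$. By Jensen's inequality and (2), $\|E_{2\theta}|u|\|_{q,\theta}\le\|u\|_{q,3\theta}$. Together with (F4), this gives
$$\|\nabla u\|_{q,\theta}\lesssim\|(1-E_\theta)\nabla u\|_q+\theta^{-1/2}\|u\|_{q,3\theta}\lesssim\theta^{(\alpha-1)/2}.\tag{12}$$
By the Euclidean version of (3),
$$(1-P_\tau)|\nabla u|^2=D_\tau|\nabla u|^2-\int\Gamma_\tau(z)|\nabla u_z-\nabla u|^2dz+2\nabla u\cdot(1-E_\tau)\nabla u .$$
The first two terms are $O(\tau^{\alpha-1})$ in $L^p$, by (2), (12) and (F4).

For the third term, telescope over $\theta=2^{-i}\tau$, $i\ge1$:
$$(1-E_\tau)\nabla u=\sum_\theta\big[E_\theta\nabla(1-P_\theta)u-\nabla E_\theta D_\theta u\big].$$
By $(G_q)$ at time $1/2$ and (F1), $\|\nabla(1-P_\theta)u\|_q\lesssim\theta$. Next, Hölder's inequality, (2) and $q\ge2$ give
$$|\nabla E_\theta D_\theta u|\lesssim\theta^{-1/2}E_{2\theta}D_\theta|u|\le\theta^{-1/2}\,h_{3\theta}^{1/q}\,\big(E_{2\theta}D_\theta|u|^q\big)^{1/q}.$$
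The last factor has $L^q$ norm $\|u\|_{q,\theta}$. Hence
$$\|\nabla u\cdot\nabla E_\theta D_\theta u\|_p\lesssim\theta^{-1/2}\|\nabla u\|_{q,3\theta}\,\|u\|_{q,\theta}\lesssim\theta^{\alpha-1}.$$
Summing over $\theta$ completes the proof. ∎

## 6. A packing lemma

For a dyadic cube $Q\subset\mathbb R^n$ of side $\ell$ and centre $x_Q$, put
$$c_Q=\frac1{|Q|}\int_Q\min(v_{\ell^2},h_{3\ell^2})\,dx .$$
This number is small unless both survival and exit have appreciable probability at the scale of $Q$.

**Lemma 7.** *For every $\eta>0$ and every dyadic cube $Q_0$,*
$$\sum_{Q\subset Q_0}c_Q^\eta|Q|\le C(n,\eta)|Q_0|.$$

*Proof.* Since $c_Q\le1$, it suffices to show that for all integers $R\ge R_0(n)$,
$$\sum_{Q\subset Q_0,\ c_Q>2^{-R}}|Q|\lesssim R^{3n+2}|Q_0|.\tag{13}$$
Put $\varepsilon=e^{-R^2}$. For a cube in this sum, define
$$Y_Q=\{x\in B(x_Q,R\ell):\ h_{\varepsilon^2\ell^2}(x)\le\varepsilon<h_{4\ell^2}(x)\}.$$
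We claim that $|Y_Q|\gtrsim R^{-n/2}|Q|$. Dilate so that $\ell=1$, and write $B=B(x_Q,R)$.

First, $\int_Qh_3>2^{-R}$. By (2), for large $R$ we have on all of $B$
$$h_4\ge E_1h_3\ge(4\pi)^{-n/2}e^{-(R+\sqrt n)^2/4}\,2^{-R}>\varepsilon .$$

Next, the mass $m(\theta)=\int P_\theta1_Q=\int_Qv_\theta$ is nonincreasing, and $2^{-R}<m(1)\le m(1/2)\le1$. Divide $[1/2,1]$ into $R$ equal intervals. For one of them, with right endpoint $\theta$, we have $m(\theta-\frac1{2R})\le2m(\theta)$. The function $w=P_\theta1_Q$ therefore satisfies
$$\|w\|_1>2^{-R},\qquad\|w\|_\infty\lesssim R^{n/2}\,m(\theta-\tfrac1{2R})\lesssim R^{n/2}\|w\|_1 .$$
The Gaussian bound gives $\int_{B^c}w\lesssim e^{-cR^2}$. By (4) with $q=1$,
$$\int_{\{h_{\varepsilon^2}>\varepsilon\}}w\le\varepsilon^{-1}\int h_{\varepsilon^2}\,w\lesssim\varepsilon .$$
For large $R$ both quantities are at most $\|w\|_1/4$. So $Y_Q$ carries at least half the mass of $w$. The bound on $\|w\|_\infty$ proves the claim.

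Since $h_\tau(x)$ is monotone in $\tau$, a point $x$ lies in sets $Y_Q$ for only $O(R^2)$ side lengths. For each side length it lies in $O(R^n)$ of them. All the $Y_Q$ with $Q\subset Q_0$ lie in a ball of measure $O(R^n|Q_0|)$. This proves (13). ∎

Decomposing level sets into maximal dyadic cubes gives Carleson's embedding: for measurable $\Phi\ge0$,
$$\sum_Qc_Q^\eta|Q|\inf_Q\Phi\lesssim\int\Phi.\tag{14}$$

## 7. Theorem 2: sufficiency

Let $0<s<\min(4,s_\Omega(p))$. By (5), we can choose $\tilde p>p$, $\alpha\in(0,2)\setminus\{1\}$ and $\sigma$ such that $s<\sigma<2\alpha$ and $(H_{2\tilde p,\alpha})$ holds. Let $M$ be the Hardy–Littlewood maximal operator.

**Step 1: the paraproduct.** Since $A$ is injective on $L^2$,
$$fg=\sum_j\big(\Delta_jf\,S_jg+S_{j-1}f\,\Delta_jg\big)\quad\text{in }L^1.\tag{15}$$
We estimate the contribution of $\Pi_j=\Delta_jf\,S_jg$. The other term is treated in the same way.

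Fix $j$ and put $t=4^{-j}$. With $\psi(\xi)=e^\xi\varphi(\xi/4)$, write
$$\Pi_j=P_tF\cdot P_tG,\qquad F=\psi(tA)\Delta_jf,\quad G=(\psi\varphi)(tA)g .$$
Introduce the Peetre maximal function $F^*(x)=\sup_y|F(y)|(1+2^j|x-y|)^{-n-1}$, define $G^*$ likewise, and set $N_j=F^*G^*$. Then $|\Pi_j|\lesssim N_j$, and $N_j$ is constant up to a fixed factor on each cube of side $2^{-j}$.

By (F2), $F^*\lesssim\rho_j*|\Delta_jf|$ and $G^*\lesssim\rho_j*|g|$, where $\rho_j=2^{jn}(1+2^j|x|)^{-n-1}$. Consequently
$$\|N_j\|_p\lesssim\|\Delta_jf\|_{p_1}\|g\|_{p_2}.\tag{16}$$
In the Sobolev case, (F3) and the Fefferman–Stein inequality also give
$$\|(2^{js}N_j)_j\|_{L^p(\ell^2)}\lesssim\|f\|_{X^s_{p_1}}\|g\|_{p_2}.\tag{17}$$

For $m\ge1$ put $\tau=4^{-m}t$ and $Z_{j,m}=(1-P_\tau)^2\Pi_j$. There is a fixed $\tilde\psi\in C_c^\infty(0,\infty)$ such that
$$\Delta_{j+m}\Pi_j=\tilde\psi(\tau A)Z_{j,m}.\tag{18}$$

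**Step 2: two bounds for $Z_{j,m}$.** We claim that
$$|Z_{j,m}|\le C_0\big(2^{-4m}+\min(v_t,h_{3t})^{1/2}\big)N_j,\tag{19}$$
and that for every dyadic cube $Q$ of side $2^{-j}$,
$$\Big(\frac1{|Q|}\int_Q|Z_{j,m}|^{\tilde p}\Big)^{1/\tilde p}\lesssim2^{-m\sigma}\inf_QN_j.\tag{20}$$

Fix $x$. For $i=0,1,2$ we have $P_{i\tau}\Pi_j(x)=\int F(z)G(z')\,d\mu_i(z,z')$, where $\mu_i$ has density
$$\int p_{i\tau}(x,y)\,p_t(y,z)\,p_t(y,z')\,dy .$$
For $i=0$ this means $p_t(x,z)p_t(x,z')$. Let $\nu_i\ge\mu_i$ be the probability measure obtained by replacing each kernel with the Gaussian. Its marginals are $\Gamma_{t+i\tau}(x-\cdot)$. By Cauchy–Schwarz, every measure $0\le\kappa\le\nu_i$ of total mass $\|\kappa\|$ satisfies
$$\int|F(z)G(z')|\,d\kappa\lesssim N_j(x)\,\|\kappa\|^{1/2}.\tag{21}$$

The mass of $\mu_i$ is $P_{i\tau}(v_t^2)(x)$. It is at most $v_t(x)$, and by Jensen's inequality it is at least $v_{3t}(x)^2\ge1-2h_{3t}(x)$.

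Taking $\kappa=\mu_i$ in (21) gives $|Z_{j,m}|\lesssim v_t^{1/2}N_j$. Taking $\kappa=\nu_i-\mu_i$ shows that $Z_{j,m}$ differs by $O(h_{3t}^{1/2}N_j)$ from
$$(1-E_\tau)^2(E_tF\cdot E_tG)=\int_0^\tau\!\!\int_0^\tau E_{\theta+\theta'}\Delta^2(E_tF\cdot E_tG)\,d\theta\,d\theta' .$$
Differentiating the Gaussians bounds this expression by $C(\tau/t)^2N_j$. This proves (19).

For (20), let $B=B(x_Q,(m+\sqrt n)2^{-j})$. By (21), replacing $F,G$ with $F1_B,G1_B$ changes $Z_{j,m}$ on $Q$ by $O(e^{-cm^2}N_j)$. By Proposition 6, the $L^{\tilde p}$ norm of the truncated expression is at most
$$C2^{-2m\alpha}\|F1_B\|_{2\tilde p}\|G1_B\|_{2\tilde p}\lesssim2^{-2m\alpha}m^C|Q|^{1/\tilde p}\inf_QN_j.$$
Since $\sigma<2\alpha$, (20) follows.

**Step 3: Besov spaces.** By (20), $\|Z_{j,m}\|_p\lesssim2^{-m\sigma}\|N_j\|_p$. Together with (18) and $|\Pi_j|\lesssim N_j$, this gives
$$2^{ks}\|\Delta_k\Pi_j\|_p\lesssim\min\big(2^{(k-j)s},2^{(k-j)(s-\sigma)}\big)\,2^{js}\|N_j\|_p .$$
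Young's inequality for sequences and (16) prove (1).

**Step 4: Sobolev spaces.** Fix $m\ge1$, and let
$$W_j=\big(|Z_{j,m}|-C_02^{-4m}N_j\big)_+ .$$
By (19), the $L^{\tilde p}$ average of $W_j$ on a dyadic cube $Q$ of side $2^{-j}$ is $\lesssim c_Q^{1/(2\tilde p)}\inf_QN_j$. Take a weighted geometric mean with (20). For some $\sigma'\in(s,\sigma)$ and $\eta>0$, this average is then
$$\lesssim2^{-m\sigma'}c_Q^\eta\inf_QN_j .$$

Put $N=\sup_j2^{js}N_j$. For $0\le\chi\in L^{p'}$, Hölder's inequality on each cube and (14) give
$$\begin{aligned}\int\chi\sum_j2^{js}W_j&\lesssim2^{-m\sigma'}\sum_Qc_Q^\eta|Q|\inf_Q\Big(N\,\big(M(\chi^{\tilde p'})\big)^{1/\tilde p'}\Big)\\&\lesssim2^{-m\sigma'}\|N\|_p\|\chi\|_{p'} .\end{aligned}$$
The last step uses $\tilde p'<p'$. Since $\sigma'<4$, it follows that
$$\|(2^{js}Z_{j,m})_j\|_{L^p(\ell^2)}\lesssim2^{-m\sigma'}\|(2^{js}N_j)_j\|_{L^p(\ell^2)}.$$

By (F2) and (18), $|\Delta_{j+m}\Pi_j|\lesssim MZ_{j,m}$ for $m\ge1$, and $|\Delta_{j+m}\Pi_j|\lesssim MN_j$ for $m\le0$. The Fefferman–Stein inequality now yields
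$$\Big\|\Big(2^{ks}\sum_j|\Delta_k\Pi_j|\Big)_k\Big\|_{L^p(\ell^2)}\lesssim\Big(\sum_{m\le0}2^{ms}+\sum_{m\ge1}2^{m(s-\sigma')}\Big)\|(2^{js}N_j)_j\|_{L^p(\ell^2)}.$$
With (17) and (F3), this proves (1).

We have proved (1) for $s<\min(4,s_\Omega(p))$. Theorem 1 therefore forces $s_\Omega(p)\le2+1/p$ for $1\le p<\infty$, and the restriction $s<4$ is redundant. By (5), $\alpha_\Omega$ is then finite and continuous on $(1,\infty)$. The bound $s_\Omega(p)\ge2/p$ is (4). ∎

*Remark (larger classes of functions).* The assumption $f,g\in L^1\cap L^\infty$ was used only to apply $\Delta_k$ to (15). Suppose instead that $f\in L^{p_3}$, $g\in L^{p_2}$ and the right side of (1) is finite.

As $j\to\infty$, we have $S_jf-f\to0$ in $L^{p_1}$ and $S_jg\to g$ against $L^{p_2'}$, while $f\in L^\infty+L^{p_1}$. Hence $\Delta_k(S_jf\,S_jg)\to\Delta_k(fg)$ pointwise, and the inhomogeneous estimates extend to such $f,g$.

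The homogeneous estimates extend whenever $S_jf\,S_jg\to0$ pointwise as $j\to-\infty$. This is automatic if $\min(p_2,p_3)<\infty$. It is also automatic if $v_t\to0$ as $t\to\infty$, as on convex or bounded domains.

## 8. Theorem 2: necessity

Assume (1), and put $q=2p$. We must show that $\alpha_\Omega(q)\ge s/2$. By (4) and Theorem 1, we may assume $2/p<s\le2+1/p$. Fix $\alpha$ with $2/q<\alpha<s/2$.

Let $t$ be an admissible integer power of $4$. Let $K\subset\Omega$ have finite positive measure, and put $u=|K|^{-1/q}P_t1_K$. By (F1) and (F2),
$$\sum_j2^{js}\|\Delta_jP_t1_K\|_{p_i}\lesssim t^{-s/2}|K|^{1/p_i}.$$
So (1) with $f=g=u$ gives $\|\Delta_k(u^2)\|_p\lesssim(4^kt)^{-s/2}$. After dilating to $t=1$ we have, uniformly in $K$ and the original $t$,
$$0\le u\in\mathcal X,\qquad\|u\|_q+\|Au\|_q\lesssim1,\qquad\|\Delta_k(u^2)\|_p\lesssim2^{-ks}\quad(k\ge1).$$
We claim that
$$J(\tau):=\|u\|_{q,\tau}\lesssim\tau^{\alpha/2}\qquad(0<\tau\le1).\tag{22}$$

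*Case $s>2$.* Since $2<s<2+2/p$, Lemma 4 gives $J(\tau)^2\lesssim\tau^{s/2}$ directly.

*Case $s\le2$.* Choose $\alpha<\beta<s/2$. Then
$$\|(1-P_\tau)(u^2)\|_p\lesssim\tau+\sum_{k\ge1}\min(1,4^k\tau)2^{-ks}\lesssim\tau^\beta .$$
By (3), $h_\tau u^2\le2u(1-P_\tau)u-(1-P_\tau)(u^2)$. Hence
$$\|h_\tau u\|_q^2\le\|h_\tau u^2\|_p\lesssim\tau^\beta.$$
We must improve the weight here from $h_\tau$ to $h_\tau^{1/q}$.

The kernel of $E_\tau D_\tau$ at $(x,y)$ is bounded both by $C\tau^{-n/2}h_\tau(y)$ and by $\Gamma_{2\tau}(x-y)$. Splitting at $|x-y|=R\sqrt\tau$ gives
$$\|E_\tau D_\tau u\|_q\lesssim R^n\tau^{\beta/2}+e^{-cR^2}.$$
With $R=\tau^{-(\beta-\alpha)/(2n)}$, this is $O(\tau^{\alpha/2})$. Also $\|(1-P_\tau)u\|_q\lesssim\tau$. Thus (F4) gives $\|u_z-u\|_q\lesssim|z|^\alpha$, and so
$$\iint p_\tau(x,y)|u(x)-u(y)|^q\,dx\,dy\lesssim\tau^{\alpha q/2}.$$
By (2) and Minkowski's inequality,
$$\begin{aligned}J(2\tau)^q&=J(\tau)^q+\iint h_\tau(x)p_\tau(x,y)u(y)^q\,dx\,dy\\&\le J(\tau)^q+\big(J(\tau)+C\tau^{\alpha/2}\big)^q .\end{aligned}$$
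Therefore
$$(2\tau)^{-1/q}J(2\tau)\le\tau^{-1/q}J(\tau)+C\tau^{\alpha/2-1/q}.$$
By Lemma 4, $\tau^{-1/q}J(\tau)\to0$ as $\tau\to0$. Since $\alpha/2>1/q$, summing over the scales $2^{-i}\tau$ proves (22).

*Conclusion.* Undoing the dilation, (22) says
$$\|P_t1_K\|_{q,\tau}\lesssim(\tau/t)^{\alpha/2}|K|^{1/q}.$$
So $P_t$ maps the Lorentz space $L^{q,1}$ to $L^q(h_\tau dx)$ with norm $\lesssim(\tau/t)^{\alpha/2}$. Real interpolation with the $L^\infty$ contraction gives $(H_{\tilde q,\alpha q/\tilde q})$ for every $\tilde q>q$. The semigroup law extends this from powers of $4$ to all admissible $t$.

Let $\tilde q\downarrow q$ and $\alpha\uparrow s/2$. Continuity of $\alpha_\Omega$ gives $\alpha_\Omega(q)\ge s/2$. ∎

## 9. Proof of Corollary 3

**(b).** Apply (7) with $q=q_0$ to $u=P_tf$, where $0\le f\in L^1\cap L^\infty$. By $(G_{q_0})$, $\|g_2\|_{q_0/2}\lesssim t^{-1}\|f\|_{q_0}^2$. Hence $(H_{q_0,1})$ holds. Since $\alpha_\Omega(1)\ge2$, (5) gives
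$$\alpha_\Omega(q)\ge1+\frac{1/q-1/q_0}{1-1/q_0}\quad(q\le q_0),\qquad\alpha_\Omega(q)\ge\frac{q_0}q\quad(q\ge q_0).$$
Take $q=2p$.

**(c).** If $(G_{q_0})$ holds for all finite $q_0\ge2$, let $q_0\to\infty$ in (b) and apply Theorems 1 and 2. Conversely, the full range forces $\alpha_\Omega(q)\geq1+1/q>1$ for all $q>2$. Proposition 6 then gives $(G_q)$, and $(G_2)$ always holds.

Bounded $C^1$ domains satisfy $(G_q)$ for every finite $q$; see [JK] and [IMT, §2].

For the other examples we show that, at admissible times,
$$v_t\lesssim\delta/\sqrt t.\tag{23}$$
If $0\le b\le1$ and $t\Delta b\ge b$ in $\Omega$, the maximum principle gives
$$(1-e^{-1})v_t\le(1+tA)^{-1}1\le1-b.$$
For a convex domain, take $b=e^{-d/\sqrt t}$, where $d$ is the distance to a supporting hyperplane. For an exterior ball $B(z,r_0)$ and $t\le1$, take $b=e^{-L(|x-z|-r_0)/\sqrt t}$ with $L=L(n,r_0)$ large. Choosing the hyperplane or ball at a nearest boundary point proves (23).

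Now $|P_tf|^q\le v_t^{q-1}P_t|f|^q$, and (23) gives
$$h_\tau v_t^{q-1}\lesssim e^{-c\delta^2/\tau}(\delta/\sqrt t)^{q-1}\lesssim(\tau/t)^{(q-1)/2}.$$
Thus $\alpha_\Omega(q_0)\ge1-1/q_0$ for every $q_0$. Interpolating with $\alpha_\Omega(1)\ge2$ and letting $q_0\to\infty$ yields $\alpha_\Omega(q)\ge1+1/q$.

**Lower bounds in (a) and (d).** The bound in (a) is part of Theorem 2.

In (d), let $q\ge2$ and $0<\alpha<\min(1+1/q,n/q)$. Part (c) and the semigroup law give $(H_{q,\alpha})$ for $t\le2$. For $t\ge2$,
$$|P_tf|\le v_1\|P_{t-1}f\|_\infty\lesssim t^{-n/(2q)}\|f\|_q\,v_1 .$$
Since the boundary is compact and $C^{1,1}$,
$$\int v_1^qh_\tau\lesssim\int_\Omega\min(1,\delta)^qe^{-c\delta^2/\tau}\lesssim\begin{cases}\tau^{(q+1)/2},&\tau\le1,\\ \tau^{n/2},&\tau\ge1.\end{cases}$$
These two estimates give $(H_{q,\alpha})$ for $t\ge2$.

**Upper bounds in (a) and (d).** Let $2\le d\le n$ and $\Omega=\Omega_0\times\mathbb R^{n-d}$. Assume that $\mathbb R^d\setminus\Omega_0$ has positive measure and lies in the closed unit ball. Write $x=(x',x'')$ accordingly.

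The function $H(x)=\log_+|x'|$ is subharmonic on $\mathbb R^n$ and vanishes outside $\Omega$. Optional stopping gives $P_tH\ge H$. Fix $\eta>0$, and let $f=H1_{\{|x|<t^{1/2+\eta}\}}$.

For large $t$, the Gaussian bound gives $P_tf\ge H-E_t(H-f)\ge c>0$ on the set
$$\{2<|x'|<3,\ |x''|<\sqrt t\}.$$
On this set we also have $h_1\ge E_11_{\Omega^c}\ge c$. So $(H_{q,\alpha})$ with $\tau=1$ implies
$$t^{(n-d)/(2q)}\lesssim t^{-\alpha/2}\,t^{n(1/2+\eta)/q}\log t .$$
Letting $t\to\infty$ and then $\eta\to0$ gives $\alpha\le d/q$. Hence $s_\Omega(p)\le d/p$.

After a dilation, the case $d=n$ completes (d). The case $d=2$, with $\Omega_0$ the exterior of the unit disc, completes (a). ∎
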